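\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}^n}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}

\title{A short proof of posterior contraction for\\ graph Laplacian regression on submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosa and Rousseau proved that, for regression on an unknown compact submanifold, random series priors in the eigenbasis of a graph Laplacian contract at the minimax rate, up to logarithmic factors, for every H\"older smoothness. We give a short self-contained proof of their theorem, with a sharper rate and under weaker assumptions. It rests on one change of variables, the cosine basis of a grid, and scalar concentration inequalities. We also treat adaptive priors and the loss at the unlabelled points, and show that the associated projection estimator attains the minimax rate with no logarithmic factor.
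\end{abstract}

\section{Introduction}

Covariates recorded in a space of large dimension often vary along only a few directions. A common model for this is that they lie on an unknown $d$-dimensional submanifold $\MM$. Laplacian eigenmaps \cite{BN} exploit such a structure without estimating it: one joins the covariates at distance less than $h$, and uses the first $J$ eigenvectors of the Laplacian $L$ of this graph as features. Rosa and Rousseau \cite{RR} put a prior on the span of these eigenvectors. Their main theorem gives a posterior contraction rate, as a function of $J$ and $h$, when the regression function $f_0$ is $\beta$-H\"older. For every $\beta>0$ and suitable $J,h$, this rate is $n^{-\beta/(2\beta+d)}$ up to logarithms. The purpose of this paper is to prove that theorem in a simpler way.

\medskip
\noindent\textbf{Related works :}

We know of no proof for all $\beta$ other than that of \cite{RR}. It first compares $L$ with a deterministic averaging operator $T$. This operator is expanded in powers of $h$ in normal coordinates, which requires a study of the boundary of a Euclidean ball in those coordinates. The eigenvalues of $L$ are then bounded through two-sided heat kernel estimates, built from a local Poincar\'e inequality, an entropy argument and exit times. Finally, an approximant of $f_0$ is constructed with the heat semigroup and inserted into the prior mass and testing theorem.

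Earlier, Green, Balakrishnan and Tibshirani \cite{GBT} bounded the bias of the projection estimator in terms of a power of $L$ and a single eigenvalue. On manifolds they obtained optimal rates for Sobolev smoothness $1$, $2$ and $3$. Eigenvalue bounds of the order needed here can be drawn from quantitative spectral convergence \cite{BIK,GGHS} when the density is regular. Multiscale Poincar\'e inequalities, finer than the inequality we use, are proved in \cite{GLV,Divol}.

\medskip
\noindent\textbf{Our contributions :}

We keep the bias bound of \cite{GBT}, and from \cite{RR} the idea of estimating $L^{\lceil\beta/2\rceil}f_0$ by comparison with $T$. No result of these papers is assumed. The remaining work is reduced to four steps.
\begin{enumerate}
\item We use coordinates in which the Euclidean balls of $\MM$ are exactly round. This is an explicit case of the Morse lemma with parameters \cite[Appendix C.6]{Hor}. In these coordinates one sees directly that $T$ maps $\CC^s$ to $\CC^{s-2}$ with norm $O(h^2)$. This bound can be iterated, so no expansion of $T$ is needed.
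\item We bound the eigenvalues from below by averaging over the cells of a grid and expanding in cosines. This replaces the heat kernel estimates. Comparing a geometric graph with a grid is a familiar device, see for instance \cite{LRH}.
\item We pass from the whole sample to the labelled points by exchangeability. An orthogonal projection of $f_0$ is then a good enough approximant, and no uniform approximation is needed.
\item We bound the likelihood ratio on a subspace by one $\chi^2$ variable. This replaces tests, sieves and entropy, and removes the tail condition on the prior.
\end{enumerate}

\noindent\textbf{Outline :} Section \ref{sec:model} fixes the model and Section \ref{sec:results} states the results. Section \ref{sec:proofs} contains the entire proof of the main result, Theorem \ref{thm:main}. The appendices are used only for its extensions. Theorem numbers attributed to \cite{RR} refer to the arXiv version.

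\section{Model and notations}\label{sec:model}

We observe $\XX=(x_1,\dots,x_N,y_1,\dots,y_n)$, where $N\geq n$ and $\ln N=O(\ln n)$. The covariates $x_i$ are i.i.d.\ with law $\mu_0$, and
\[
y_i=f_0(x_i)+\xi_i,\qquad i\leq n,
\]
with $\xi_i$ i.i.d.\ $\mathcal N(0,\sigma^2)$, independent of the covariates, and $\sigma$ known. Fix $\beta>0$ and put $m=\lceil\beta/2\rceil$. We assume throughout that:
\begin{itemize}
\item $\MM\subset\RR^D$ is a compact $d$-dimensional submanifold without boundary, of class $\CC^{\lceil\beta\rceil+1}$;
\item $\mu_0$ has a density $p_0$ with respect to the volume of $\MM$, bounded away from $0$ and $\infty$, and $p_0\in\CC^{\beta-1}(\MM)$ if $\beta>1$;
\item $f_0\in\CC^\beta(\MM)$.
\end{itemize}
The conditions on $p_0$ are those used in \cite[Theorem 3.6 and Appendix B]{RR}. There, $\MM$ is moreover connected and of class $\CC^{\max(\beta+3,6)}$.

Let $V=\{x_1,\dots,x_N\}$, regarded as an unordered set; its points are almost surely distinct. For $h>0$ and $x,y\in V$, write $x\sim y$ if $\norm{x-y}<h$, so that $x\sim x$. Put $\mu_x=\#\{y:y\sim x\}$, $\mu(V)=\sum_x\mu_x$ and $\nu_x=\mu_x/\mu(V)$. The normalized graph Laplacian is
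\[
L=I-P,\qquad Pf(x)=\frac1{\mu_x}\sum_{y\sim x}f(y).
\]
It is self-adjoint for $\inner{f,g}_\nu=\sum_xf(x)g(x)\nu_x$, and, summing over ordered pairs,
\begin{equation}\label{eq:energy}
\inner{f,Lf}_\nu=\frac1{2\mu(V)}\sum_{x\sim y}(f(x)-f(y))^2 .
\end{equation}
Let $u_1,\dots,u_N$ be an orthonormal eigenbasis, with eigenvalues $0=\lambda_1\leq\dots\leq\lambda_N\leq2$. We do not rescale the eigenvalues by $h^{-2}$. Let $\Sigma^{J,h}=\mathrm{span}(u_1,\dots,u_J)$, and let $p_J$ be the orthogonal projection onto this space. Since $P$ is a Markov matrix and $\nu_x\geq N^{-2}$, we always have
\begin{equation}\label{eq:crude}
\norm{Lf}_\infty\leq2\norm f_\infty,\qquad \norm f_\nu\leq\norm f_\infty\leq N\norm f_\nu .
\end{equation}

\noindent\textbf{Notations :} We write $\Pro_0,\EE_0$ for probability and expectation under the model, and $\norm f_k^2=k^{-1}\sum_{i\leq k}f(x_i)^2$ for $k\in\{n,N\}$. The open Euclidean ball of $\RR^D$ is $B(x,r)$, and $|\cdot|$ is the Euclidean norm of $\RR^d$ or $\RR^n$. For $s=k+\gamma$ with $k$ an integer and $0<\gamma\leq1$, the H\"older space $\CC^s$ consists of the functions with bounded derivatives up to order $k$, those of order $k$ being $\gamma$-H\"older. On $\MM$ its norm is computed in a finite family of relatively compact charts, and different families give equivalent norms. Constants, including those in $\lesssim$ and $\asymp$, never depend on $n,N,J,h$ or the sample, and $n$ is always assumed large enough.

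\section{Main results}\label{sec:results}

\subsection{Priors}

The following two families contain those of \cite{RR}. Both may depend on $n$.

\medskip\noindent\textbf{Prior 1} (fixed $J,h$). Let $\Pi[\,\cdot\,|J,h]$ be the law of $f=\sum_{j\leq J}Z_ju_j$, where the $Z_j$ are i.i.d.\ with a fixed positive continuous density $\psi$ on $\RR$.

\medskip\noindent\textbf{Prior 2} (adaptive). Draw $J\sim\pi_J$, then $h\sim\pi_h(\cdot|J)$, then $f$ from Prior 1, with the sum stopped at $N$ if $J>N$. The laws $\pi_J,\pi_h$ are deterministic. Writing $\HH_J$ for the support of $\pi_h(\cdot|J)$, we assume that for some positive constants
\[
\pi_J(j)\leq e^{-a_2j}\quad(j\geq j_0),\qquad \#\HH_J\leq K_1n^{K_2J}.
\]
We say that the grids are \emph{polynomial} if $\sup_J\#\HH_J$ is bounded by a power of $n$.

\subsection{Posterior contraction rates}

\begin{assumption}\label{ass:h}
$h_n\to0$ and $Nh_n^d/\ln N\to\infty$.
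\end{assumption}

Fix any sequence $M_n\to\infty$, and define
\begin{gather*}
\delta(h)=h^\beta+\II_{\beta>1}\,h\Big(\frac{\ln N}{Nh^d}\Big)^{1/2},\qquad
\Delta(J,h)=\max\Big(1,\frac1{J^{2/d}h^2}\Big)^m\delta(h),\\
\varepsilon_n(J,h)=\sqrt{\frac{J\ln N}n}+M_n\,\Delta(J,h).
\end{gather*}

\subsubsection{Non adaptive rates: Prior 1 and the projection estimator}

\begin{theo}\label{thm:main}
Let $1\leq J_n\leq N$ and let $h_n$ satisfy Assumption \ref{ass:h}. Under Prior 1 there is $C>0$ such that
\[
\EE_0\,\Pi\big[\norm{f-f_0}_n>C\varepsilon_n(J_n,h_n)\,\big|\,\XX,J_n,h_n\big]\longrightarrow0 .
\]
In particular, $J_n\asymp h_n^{-d}\asymp(n/\ln n)^{d/(2\beta+d)}$ gives the rate $M_n(\ln n/n)^{\beta/(2\beta+d)}$.
\end{theo}

The proof is in Section \ref{sec:proofs}. Theorem 3.1 of \cite{RR} assumes in addition that $J_n\geq\ln^\kappa N$ for some $\kappa>d$ and that $\psi$ has stretched exponential tails. Its rate is
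\begin{equation}\label{eq:RR}
\sqrt{\frac{J_n\ln N}n}+(\ln N)^m\max\Big(1,\frac{\ln N}{J_n^{2/d}h_n^2}\Big)^m\delta(h_n).
\end{equation}
It therefore follows from Theorem \ref{thm:main} with $M_n=(\ln N)^m$.

\begin{remark}
Take this $M_n$, any $\tau>0$, and
\[
h_n=n^{-\frac1{2\beta+d}}(\ln n)^{\frac{1-\tau-2m(1+2\tau/d)}{2\beta+d}},\qquad J_n\asymp h_n^{-d}/\ln^\tau N .
\]
Both terms of $\varepsilon_n$ then have order $n^{-\frac\beta{2\beta+d}}(\ln n)^{\frac{(2\tau+d)m+(1-\tau)\beta}{2\beta+d}}$, which is the particular rate announced in \cite[Theorem 3.1]{RR}. The exponent of $\ln n$ in $h_n$ is printed there with the opposite sign. We read this as a misprint, since the printed value does not give the announced rate in \eqref{eq:RR}.
\end{remark}

The rate extends to the unlabelled points.

\begin{theo}\label{thm:mainN}
If moreover $J_nh_n^d\ln^dN\to0$ and $J_n\ln^{d+1}N=o(n)$, then the convergence in Theorem \ref{thm:main} holds with $\norm\cdot_N$ in place of $\norm\cdot_n$.
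\end{theo}

The proof is in Appendix \ref{app:N}. The hypotheses of \cite[Theorem 3.2]{RR} imply ours, and its rate is $\varepsilon_n$ with $M_n=(\ln N)^m$. Its restriction $\beta>d/2$ is thus unnecessary.

\begin{theo}[PCR-LE estimator]\label{thm:pcr}
Let $N=n$, let $1\leq J_n\leq n$ and let $h_n$ satisfy Assumption \ref{ass:h}. Put $\hat f=p_{J_n}Y$, where $Y(x_i)=y_i$. For every $q>0$ there is $C_q$ such that
\[
\EE_0\norm{\hat f-f_0}_n^q\leq C_q\big(\sqrt{J_n/n}+\Delta(J_n,h_n)\big)^q .
\]
In particular, $J_n\asymp h_n^{-d}\asymp n^{d/(2\beta+d)}$ gives the rate $n^{-\beta/(2\beta+d)}$.
\end{theo}

The proof is in Appendix \ref{app:n}.

\subsubsection{Results for the adaptive priors}

\begin{theo}\label{thm:adapt}
Consider Prior 2. Suppose that there are $1\leq J_n\leq N$, a sequence $h_n$ satisfying Assumption \ref{ass:h}, and constants $a_1,c>0$ such that
\[
\pi_J(J_n)\geq e^{-a_1J_n\ln N},\qquad\pi_h(h_n|J_n)\geq e^{-ch_n^{-d}} .
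\]
Put $\eta_n=\varepsilon_n(J_n,h_n)+(nh_n^d)^{-1/2}$. Then for some $C>0$
\[
\EE_0\,\Pi\big[\norm{f-f_0}_n>C\eta_n\sqrt{\ln n}\,\big|\,\XX\big]\longrightarrow0 .
\]
If the grids are polynomial, the factor $\sqrt{\ln n}$ can be dropped.
\end{theo}

For example, let $J$ be geometric and let $h$ be uniform on $\{2^{-l}:1\leq l\leq\log_2n\}$. This prior involves neither $\beta$ nor $d$, and its rate is $M_n(\ln n/n)^{\beta/(2\beta+d)}$.

\begin{theo}\label{thm:adaptN}
Suppose moreover that every pair charged by the prior satisfies $h_*\leq h\leq(J\ln^\tau N)^{-1/d}$, where $\tau>d$ and $h_*$ satisfies Assumption \ref{ass:h}. Suppose also that $n\eta_n^4\ln^{d+1}n\to0$, or that the grids are polynomial and $\eta_n^2\ln^{d+1}n\to0$. Then Theorem \ref{thm:adapt} holds with $\norm\cdot_N$ in place of $\norm\cdot_n$.
\end{theo}

The proofs are in Appendices \ref{app:n} and \ref{app:N}.

\begin{remark}
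Theorems 3.4 and 3.5 of \cite{RR} use $J_n\asymp n^{d/(2\beta+d)}(\ln N)^{2\gamma}$ and $h_n\asymp(J_n\ln^\tau N)^{-1/d}$, where $\gamma=(2\tau+d)m/(2\beta+d)$. With $M_n=(\ln N)^m$ this gives
\[
\eta_n\asymp n^{-\beta/(2\beta+d)}(\ln n)^{\gamma+\max(1,\tau)/2},
\]
and $n\eta_n^4\ln^{d+1}n\to0$ when $\beta>d/2$. So we recover, under the hypotheses of \cite{RR}, adaptation up to logarithmic factors in both losses. We do not claim the logarithmic exponent printed in those two theorems, namely $\gamma-\beta(\tau+2\beta/d)/(2\beta+d)$. It is smaller than the exponent $\gamma+1/2$ of the first term of \eqref{eq:RR}, the bound from which it is derived. For $\beta=2$ and $d=1$ it equals $-7/5$, which would beat the minimax rate.
\end{remark}

\subsection{Approximation result}

\begin{theo}\label{thm:approx}
Let $1\leq J\leq N$, let $h=h_n$ satisfy Assumption \ref{ass:h} and let $H>0$. There are an event $\Omega$ with $\Pro_0(\Omega^c)\leq N^{-H}$ and a function $g:V\to\RR$, both determined by the unordered set $V$, such that on $\Omega$ we have $\nu_x\asymp1/N$ and
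\[
g\in\Sigma^{J,h},\qquad\norm g_\nu\leq\norm{f_0}_\infty,\qquad\norm{f_0-g}_N\leq C_H\,\Delta(J,h).
\]
\end{theo}

\section{Main proofs}\label{sec:proofs}

We need one lemma about the graph and one about the manifold. They are proved in Sections \ref{sec:graph} and \ref{sec:reg}.

\begin{lem}\label{lem:graph}
Let $h_*$ satisfy Assumption \ref{ass:h}. There are constants $A\in\mathbb N$, $c_0>0$ and an event $E$ determined by $V$, with $\Pro_0(E^c)=O(N^{-H})$ for every $H$, on which the following hold for all $h\in[h_*,1]$.
\begin{enumerate}
\item[(i)] $\#(V\cap B(x,h))\asymp Nh^d$ for all $x\in\MM$. Hence $\mu_x\asymp Nh^d$ and $\nu_x\asymp1/N$ for all $x\in V$.
\item[(ii)] For each integer $1\leq\ell\leq1/h$ there are $A\ell^d$ linear forms $\zeta_i$ on $\RR^V$ such that, for all $f$,
\[
|\zeta_i(f)|\lesssim\norm f_{L^1(\nu)},\qquad
\norm f_\nu^2\lesssim(\ell h)^{-2}\inner{f,Lf}_\nu+\sum_i\zeta_i(f)^2 .
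\]
\item[(iii)] $\lambda_{J+1}\geq c_0\min(1,J^{2/d}h^2)$ for $A\leq J<N$.
\end{enumerate}
\end{lem}

The deterministic counterpart of $L$ is
\[
Tf(x)=\frac1{\mu_0(B(x,h))}\int_{B(x,h)}(f(x)-f(y))\,\mu_0(dy),\qquad x\in\MM .
\]

\begin{lem}\label{lem:reg}
Let $0<s\leq\beta$. For all small enough $h$ and all $f\in\CC^s(\MM)$,
\[
\norm{Tf}_\infty\lesssim h^s\norm f_{\CC^s}\quad\text{if }s\leq2,\qquad
\norm{Tf}_{\CC^{s-2}}\lesssim h^2\norm f_{\CC^s}\quad\text{if }s>2 .
\]
\end{lem}

\subsection{Proof of Theorem \ref{thm:approx}}

Since $0<\beta-2(m-1)\leq2$, we may apply the second bound of Lemma \ref{lem:reg} $m-1$ times and then the first bound once. This gives $\norm{T^mf_0}_\infty\lesssim h^\beta$.

We now compare $L$ with $T$. Let $v$ be a fixed bounded measurable function on $\MM$, and put $\omega(v)=\sup_{\norm{x-y}<h}|v(x)-v(y)|$. Condition on $x=x_i$ and on the indices of its neighbours. The $\mu_x-1$ neighbours other than $x$ are then i.i.d.\ with law $\mu_0(\cdot\,|B(x,h))$. The corresponding differences $v(x)-v(y)$ have mean $Tv(x)$ and are bounded by $\omega(v)$. By Hoeffding's inequality, with probability at least $1-2e^{-t}$,
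\begin{equation}\label{eq:hoeff}
|Lv(x)-Tv(x)|\leq\omega(v)\big(\sqrt{2t/\mu_x}+1/\mu_x\big),
\end{equation}
where the last term accounts for the neighbour $y=x$.

Take $t=(H+2)\ln N$ and $h_*=h$. Let $\Omega$ be the event that $E$ occurs and that \eqref{eq:hoeff} holds for all $x\in V$ and all $v=T^lf_0$ with $0\leq l<m$. A union bound gives $\Pro_0(\Omega^c)\leq N^{-H}$. As $\omega(Tv)\leq2\norm{Tv}_\infty\leq2\omega(v)$, each of these functions has $\omega(v)\lesssim\omega(f_0)\lesssim h^{\min(\beta,1)}$. On $V$ we have the telescoping identity
\[
L^mf_0=T^mf_0+\sum_{l=0}^{m-1}L^{m-1-l}(L-T)T^lf_0 .
\]
By \eqref{eq:crude} and Lemma \ref{lem:graph}(i), it follows that on $\Omega$
\begin{equation}\label{eq:power}
\norm{L^mf_0}_\infty\lesssim h^\beta+h^{\min(\beta,1)}\Big(\frac{\ln N}{Nh^d}\Big)^{1/2}\lesssim\delta(h).
\end{equation}
The last step uses Assumption \ref{ass:h} when $\beta\leq1$.

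If $J<A$, then $\Delta(J,h)\gtrsim h^{\beta-2m}\geq1$ and we take $g=0$. Otherwise put $\theta=c_0\min(1,J^{2/d}h^2)$, and let $g$ be the orthogonal projection of $f_0$ onto $\mathrm{span}\{u_j:\lambda_j<\theta\}$. This function depends only on $V$, even when there are multiple eigenvalues, and $\norm g_\nu\leq\norm{f_0}_\infty$. On $\Omega$ it lies in $\Sigma^{J,h}$ by Lemma \ref{lem:graph}(iii), and
\[
\norm{f_0-g}_N^2\asymp\sum_{\lambda_j\geq\theta}\inner{f_0,u_j}_\nu^2\leq\theta^{-2m}\norm{L^mf_0}_\nu^2\lesssim\Delta(J,h)^2 .
\]
This proves the theorem.\qed

\subsection{Proof of Lemma \ref{lem:graph}}\label{sec:graph}

Cover $\MM$ by the images of $A$ bi-Lipschitz charts $\varphi_a:[0,1]^d\to\MM$. For $K$ a power of $2$, cut $[0,1]^d$ into $K^d$ equal cubes, and call their images the \emph{cells of order $K$}. Each cell has $\mu_0$-measure $\asymp K^{-d}$, and almost surely no covariate lies on the boundary of a cell. For $h\leq1$ let $K(h)$ be the least power of $2$ exceeding $C_*/h$. Here $C_*\geq2$ is a constant so large that, in each chart, the union of two adjacent cells of order $K(h)$ has diameter less than $h$.

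Let $E$ be the event that each cell of order at most $K(h_*)$ contains between one half and twice its expected number of covariates. There are $O(h_*^{-d})=O(N)$ such cells. Chernoff's bound gives $\Pro_0(E^c)\lesssim Ne^{-cNh_*^d}$, which is $O(N^{-H})$ for every $H$. We now work on $E$ and write $K=K(h)\asymp1/h$.

\medskip
(i) The set $\MM\cap B(x,h)$ contains a cell of order $K$, namely any cell containing $x$. It is also covered by a bounded number of such cells, because its preimage in each chart has diameter $O(h)$.

\medskip
(ii) Fix a chart, and identify its cells $Q$ of order $K$ with the points of the grid $\{1,\dots,K\}^d$. Let $\bar f_Q$ and $s_Q^2$ be the mean and the variance of $f$ over $V\cap Q$. If $Q,Q'$ are adjacent, then all the $\asymp(Nh^d)^2$ pairs of covariates $x\in Q$, $y\in Q'$ are edges. The average of $(f(x)-f(y))^2$ over these pairs is $s_Q^2+s_{Q'}^2+(\bar f_Q-\bar f_{Q'})^2$. Since $\mu(V)\asymp N^2h^d$, formula \eqref{eq:energy} yields
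\begin{equation}\label{eq:cells}
K^{-d}\Big(\sum_Qs_Q^2+\sum_{\{Q,Q'\}\text{ adjacent}}(\bar f_Q-\bar f_{Q'})^2\Big)\lesssim\inner{f,Lf}_\nu .
\end{equation}

The second sum is the quadratic form of the Laplacian of the grid. Its eigenvectors, orthonormal for the uniform probability, are
\[
e_k(Q)=\prod_{i:\,k_i\neq0}\sqrt2\,\cos\frac{\pi k_i(Q_i-1/2)}K,\qquad k\in\{0,\dots,K-1\}^d,
\]
with eigenvalues $\sum_i4\sin^2(\pi k_i/2K)\geq(\max_ik_i/K)^2$. Put $\zeta_k(f)=K^{-d}\sum_Q\bar f_Qe_k(Q)$. Since $|e_k|\leq2^{d/2}$, we have $|\zeta_k(f)|\lesssim\norm f_{L^1(\nu)}$. By Parseval's identity,
\[
K^{-d}\sum_Q\bar f_Q^{\,2}\leq\sum_{\max_ik_i<\ell}\zeta_k(f)^2+\Big(\frac K\ell\Big)^2K^{-d}\sum_{\{Q,Q'\}\text{ adjacent}}(\bar f_Q-\bar f_{Q'})^2 .
\]
The covariates in this chart contribute $\asymp K^{-d}\sum_Q(\bar f_Q^{\,2}+s_Q^2)$ to $\norm f_\nu^2$. Now use \eqref{eq:cells} and $1\leq K/\ell\asymp(\ell h)^{-1}$, and sum over the $A$ charts.

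\medskip
(iii) Take $\ell=\lfloor\min(1/h,(J/A)^{1/d})\rfloor\geq1$. There are at most $J$ forms in (ii), so they all vanish at some nonzero $f\in\mathrm{span}(u_1,\dots,u_{J+1})$. Hence
\[
\lambda_{J+1}\geq\inner{f,Lf}_\nu/\norm f_\nu^2\gtrsim(\ell h)^2\gtrsim\min(1,J^{2/d}h^2),
\]
as claimed.\qed

\subsection{Proof of Lemma \ref{lem:reg}}\label{sec:reg}

\textbf{Making the balls round.} Let $\varphi$ be a chart of $\MM$ defined near $u_0\in\RR^d$. For $(u,z)$ near $(u_0,0)$ write
\[
\varphi(u+z)-\varphi(u)=W(u,z)z,\qquad W(u,z)=\int_0^1d\varphi(u+tz)\,dt .
\]
The matrix $W^\top W$ is positive definite there. Set
\[
w=(W^\top W)^{1/2}z,\qquad\text{so that}\qquad|w|=\norm{\varphi(u+z)-\varphi(u)} .
\]
The square root is smooth on positive definite matrices, so $(u,z)\mapsto(u,w)$ is $\lceil\beta\rceil$ times continuously differentiable. Its differential at $(u_0,0)$ is block diagonal, with invertible blocks $I$ and $(W^\top W)^{1/2}$. By the inverse function theorem we can solve for $z=z(u,w)$ with the same regularity. Put $\Phi(u,w)=\varphi(u+z(u,w))$.

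Let $U$ be a small ball around $u_0$ and let $r>0$ be small, so that $\Phi$ is defined near the closure of $U\times\{|w|<r\}$. Because $\MM$ is embedded, every point of $\MM$ close to $\varphi(u)$ is $\varphi(u+z)$ for a small $z$. So, after shrinking $U$ and $r$, for all $u\in U$ and $h\leq r$,
\[
\Phi(u,\cdot)\ \text{ is a diffeomorphism from }\{|w|<h\}\text{ onto }\MM\cap B(\varphi(u),h).
\]
In these coordinates $\mu_0$ has density $\varrho=(p_0\circ\Phi)\det(\partial_w\Phi^\top\partial_w\Phi)^{1/2}$. It is bounded away from $0$, and it is $\CC^{\beta-1}$ jointly in $(u,w)$ if $\beta>1$. Neither $\Phi$ nor $\varrho$ depends on $h$. Finitely many sets $\varphi(U)$ cover $\MM$, so it suffices to estimate $Tf\circ\varphi$ on $U$.

\medskip\noindent
\textbf{The estimate.} Let $\norm f_{\CC^s}\leq1$ and $F=f\circ\Phi$, so that $\norm F_{\CC^s}\lesssim1$. Then
\begin{equation}\label{eq:T}
Tf(\varphi(u))=\frac{\int_{|w|<1}\big(F(u,0)-F(u,hw)\big)\varrho(u,hw)\,dw}{\int_{|w|<1}\varrho(u,hw)\,dw}.
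\end{equation}
For $s\leq1$ this is $O(h^s)$. For $s>1$ write
\[
\big(F(u,0)-F(u,w)\big)\varrho(u,w)=w\cdot G(u,w),\qquad G(u,w)=-\varrho(u,w)\int_0^1(\nabla_wF)(u,tw)\,dt .
\]
We have $\norm G_{\CC^{s-1}}\lesssim1$ because $s\leq\beta$. Since $\int_{|w|<1}w\,dw=0$, the numerator of \eqref{eq:T} equals
\[
h\int_{|w|<1}w\cdot\big(G(u,hw)-G(u,0)\big)\,dw .
\]
For $1<s\leq2$ this is $O(h^s)$. For $s>2$ it equals
\[
h^2\int_{|w|<1}\int_0^1w^\top(\partial_wG)(u,thw)\,w\,dt\,dw,
\]
whose $\CC^{s-2}(U)$ norm is $O(h^2)$. Uniformly in $h$, the denominator of \eqref{eq:T} is bounded below and is bounded in $\CC^{\beta-1}(U)$. Dividing by it therefore preserves both estimates.\qed

\subsection{Proof of Theorem \ref{thm:main}}

The next lemma is stated for several subspaces so that it also covers Prior 2. Its first step is the usual lower bound on the evidence \cite{GGV}.

\begin{lem}\label{lem:bayes}
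Fix the covariates. Let $S_1,\dots,S_R$ be subspaces of $\RR^V$ of dimension at most $\bar J$, where $\bar J\geq1$. Let $\eta>0$, and let $\Pi$ be a prior such that
\[
\Pi\big[\norm{f-f_0}_n\leq\eta\big]\geq e^{-n\eta^2},\qquad
\Pi\big[f\notin\textstyle\bigcup_rS_r\big]\leq e^{-(2+\sigma^{-2})n\eta^2}.
\]
Then, for a constant $C$ depending only on $\sigma$,
\[
\EE_\xi\,\Pi\Big[\norm{f-f_0}_n^2>C\Big(\eta^2+\frac{\bar J+\ln R}n\Big)\,\Big|\,\XX\Big]\leq\frac{4\sigma^2}{n\eta^2}+3e^{-n\eta^2/4}.
\]
\end{lem}

\begin{proof}
Put $z=n\eta^2$ and $v_f=(f(x_i)-f_0(x_i))_{i\leq n}$. The posterior is proportional to $\Lambda_f\,\Pi(df)$, where
\[
\Lambda_f=\exp\Big(\frac{\xi\cdot v_f}{\sigma^2}-\frac{|v_f|^2}{2\sigma^2}\Big),\qquad\EE_\xi\Lambda_f=1 .
\]
Let $\bar v$ be the prior mean of $v_f$ given $|v_f|^2\leq z$. By Chebyshev's inequality, $\xi\cdot\bar v\geq-z/2$ except with probability at most $4\sigma^2/z$. In that case Jensen's inequality, applied to the conditioned prior, gives
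\begin{equation}\label{eq:evidence}
\int\Lambda_f\,\Pi(df)\geq e^{-z}\exp\Big(\frac{\xi\cdot\bar v}{\sigma^2}-\frac z{2\sigma^2}\Big)\geq e^{-(1+\sigma^{-2})z}.
\end{equation}
By Fubini's theorem, the posterior mass outside $\bigcup_rS_r$, restricted to the event \eqref{eq:evidence}, has expectation at most $e^{-z}$.

The vectors $v_f$ with $f\in S_r$ span a space of dimension at most $\bar J+1$. Let $\sigma\chi_r$ be the length of the projection of $\xi$ onto this space. For $f\in S_r$ we have $\xi\cdot v_f\leq\sigma^2\chi_r^2+|v_f|^2/4$, so
\[
\Lambda_f\leq\exp\big(\chi_r^2-|v_f|^2/(4\sigma^2)\big).
\]
Since $\EE_\xi e^{\chi_r^2/4}\leq2^{(\bar J+1)/2}$, we have $\max_r\chi_r^2\leq X:=2(\bar J+1)+4\ln R+z$ except with probability at most $e^{-z/4}$. When this and \eqref{eq:evidence} hold, the set of $f\in\bigcup_rS_r$ with $|v_f|^2>4\sigma^2\big(X+(2+\sigma^{-2})z\big)$ has posterior mass at most $e^{-z}$. Adding the four contributions proves the lemma.
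\end{proof}

Write $J=J_n$, $h=h_n$, and take $\Omega$ and $g$ from Theorem \ref{thm:approx} with $H=1$. Both are determined by $V$, and given $V$ each $x_i$ is uniform on $V$. Therefore
\[
\EE_0\big[\II_\Omega\norm{f_0-g}_n^2\big]=\EE_0\big[\II_\Omega\norm{f_0-g}_N^2\big]\lesssim\Delta(J,h)^2 .
\]
By Markov's inequality, with probability tending to one, $\Omega$ occurs and $\norm{f_0-g}_n\leq M_n\Delta(J,h)$. Fix such covariates.

We have $g=\sum_{j\leq J}g_ju_j$ with $|g_j|\leq\norm{f_0}_\infty$. If $|Z_j-g_j|\leq1/N$ for all $j\leq J$, then $\nu_x\geq N^{-2}$ gives
\[
\norm{f-g}_n^2\leq\frac{N^2}n\norm{f-g}_\nu^2\leq\frac Jn .
\]
As $\psi$ is bounded below on compact sets, we conclude that
\begin{equation}\label{eq:mass}
\Pi\big[\norm{f-f_0}_n\leq\varepsilon_n(J,h)\,\big|\,J,h\big]\geq(c/N)^J\geq e^{-2J\ln N}.
\end{equation}
Apply Lemma \ref{lem:bayes} with $R=1$, $S_1=\Sigma^{J,h}$, $\bar J=J$ and $\eta=2\varepsilon_n(J,h)$. Since $n\eta^2\geq4J\ln N\to\infty$, Theorem \ref{thm:main} follows.\qed

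\appendix

\section{Proofs of Theorems \ref{thm:pcr} and \ref{thm:adapt}}\label{app:n}

\subsection{Proof of Theorem \ref{thm:pcr}}

We may assume $q\geq2$. Write $J=J_n$, and take $\Omega,g$ from Theorem \ref{thm:approx} with $H=3q$. On $\Omega$,
\[
\norm{\hat f-f_0}_n\lesssim\norm{f_0-g}_\nu+\norm{p_J\xi}_\nu\lesssim\Delta(J,h_n)+\Big(\sum_{j\leq J}\inner{u_j,\xi}_\nu^2\Big)^{1/2}.
\]
Given the covariates, $\inner{u_j,\xi}_\nu$ is a centred Gaussian with variance $\sigma^2\sum_xu_j(x)^2\nu_x^2\lesssim1/n$. By Minkowski's inequality in $L^{q/2}$, the last term has $q$-th moment $O((J/n)^{q/2})$.

Outside $\Omega$ we use $\norm{\hat f-f_0}_n\leq N(\norm{f_0}_\infty+|\xi|)$, which follows from \eqref{eq:crude}. As $\xi$ is independent of $\Omega$, this part contributes $O(N^{2q-H})=O(n^{-q})$.\qed

\subsection{Proof of Theorem \ref{thm:adapt}}

By \eqref{eq:mass}, with probability tending to one,
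\[
\Pi\big[\norm{f-f_0}_n\leq\eta_n\big]\geq\exp\big(-(a_1+2)J_n\ln N-ch_n^{-d}\big)\geq e^{-n\eta^2},
\]
where $\eta=C_1\eta_n$ for a large constant $C_1$. Let $\bar J=\lceil C_2n\eta^2\rceil$, with $C_2$ so large that $\Pi[J>\bar J]\leq e^{-(2+\sigma^{-2})n\eta^2}$. Apply Lemma \ref{lem:bayes} to the spaces $\Sigma^{J,h}$ indexed by the $R$ pairs with $J\leq\bar J$ that the prior charges. In general $\ln R\lesssim\bar J\ln n\lesssim n\eta_n^2\ln n$. For polynomial grids $\ln R\lesssim\ln\bar J+\ln n\lesssim n\eta_n^2$. These bounds give the two rates.\qed

\section{Extension to the unlabelled points}\label{app:N}

Theorems \ref{thm:mainN} and \ref{thm:adaptN} follow from a comparison of the two losses that involves neither the prior nor the responses.

\begin{prop}\label{prop:compare}
Let $h_*$ satisfy Assumption \ref{ass:h}. Let $\mathcal S$ be a deterministic set of $R$ pairs $(J,h)$ with $J\leq\bar J$ and $h\geq h_*$. Suppose that
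\[
\max_{(J,h)\in\mathcal S}Jh^d\ln^dN\to0,\qquad\bar J\,(\ln N)^d\ln(NR)=o(n).
\]
Then with probability tending to one, for all $(J,h)\in\mathcal S$ and all $f\in\Sigma^{J,h}$,
\[
\norm{f-f_0}_N^2\leq2\norm{f-f_0}_n^2+C\ln(NR)/n .
\]
\end{prop}

\subsection{Proof of Theorems \ref{thm:mainN} and \ref{thm:adaptN}}

For Theorem \ref{thm:mainN}, combine Theorem \ref{thm:main} with Proposition \ref{prop:compare} for $\mathcal S=\{(J_n,h_n)\}$.

For Theorem \ref{thm:adaptN}, let $\mathcal S$ be the set of pairs used in the proof of Theorem \ref{thm:adapt}, with $\bar J\asymp n\eta_n^2$. The proof of Lemma \ref{lem:bayes} shows that the posterior mass outside the corresponding spaces tends to zero in expectation. We have $\ln(NR)\lesssim n\eta_n^2\ln n$ in general, and $\ln(NR)\lesssim\ln n$ for polynomial grids. In both cases the proposition applies, and its remainder is at most a multiple of the squared rate.\qed

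\subsection{A bound in the uniform norm}

We use that $e^{-tL}=e^{-t}\sum_kt^kP^k/k!$ is a Markov matrix for $t\geq0$. We also use A.~A.~Markov's inequality \cite[Chapter 5]{BE}: a real polynomial $p$ of degree at most $k$ satisfies $\max_{[0,1]}|p'|\leq2k^2\max_{[0,1]}|p|$.

\begin{lem}\label{lem:sup}
There is $c>0$ such that the following holds on the event $E$ of Lemma \ref{lem:graph}. If $h\geq h_*$, $1\leq J\leq N$ and $Jh^d\ln^dN\leq c$, there is a subspace $S\supset\Sigma^{J,h}$, determined by $V$, such that
\[
\norm f_\infty\leq2\norm v_\infty+C(J\ln^dN)^{1/2}\norm{f-v}_N\qquad\text{for all }f\in S,\ v\in\RR^V .
\]
\end{lem}

\begin{proof}
\emph{Step 1: $\lambda_J\leq\theta:=C_0J^{2/d}h^2$ for a constant $C_0\geq1$.}
In one chart choose $J$ points $z_a\in\MM$ whose balls $B(z_a,r)$ are disjoint, where $r\asymp J^{-1/d}$ and $r\leq1$. If $r<2h$, the claim follows from $\lambda_J\leq2$. Otherwise consider $f=\sum_a\alpha_a(r-\norm{\cdot-z_a})_+$ and $\alpha=\sum_a|\alpha_a|\II_{B(z_a,r)}$. For $x\sim y$ we have $|f(x)-f(y)|\leq h(\alpha(x)+\alpha(y))$. By \eqref{eq:energy} and Lemma \ref{lem:graph}(i) at the radii $r$ and $r/2$,
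\[
\inner{f,Lf}_\nu\leq2h^2\norm\alpha_\nu^2\lesssim h^2r^d\sum_a\alpha_a^2,\qquad\norm f_\nu^2\gtrsim r^{d+2}\sum_a\alpha_a^2 .
\]
The min--max principle gives the claim. We take $S=\mathrm{span}\{u_j:\lambda_j\leq\theta\}$.

\medskip
\emph{Step 2: $\norm{Pe^{-tL}v}_\infty^2\lesssim(h^2t)^{-d/2}\norm v_\nu^2$ for $0<t\leq h^{-2}$.}
This is Nash's argument \cite{Nash}. Fix $x\in V$, and put $g_0(y)=\II_{y\sim x}/(\mu_x\nu_y)$ and $g_t=e^{-tL}g_0$. Then $Pe^{-tL}v(x)=\inner{g_t,v}_\nu$, so we must bound $F(t)=\norm{g_t}_\nu^2$. We have $g_t\geq0$, $\norm{g_t}_{L^1(\nu)}=1$ and $F'=-2\inner{g_t,Lg_t}_\nu\leq0$. For every integer $\ell\geq1$,
\begin{equation}\label{eq:nash}
F\leq-C_1(\ell h)^{-2}F'+C_1\ell^d .
\end{equation}
Indeed, this follows from Lemma \ref{lem:graph}(ii) if $\ell\leq1/h$, and from $F\leq F(0)\lesssim h^{-d}$ otherwise. Let $s>0$ maximize $t^{d/2}F(t)$ on $[0,h^{-2}]$. The derivative at $s$ is nonnegative, so $-F'(s)\leq dF(s)/(2s)$. With $\ell=\lceil(C_1d/(h^2s))^{1/2}\rceil$, inequality \eqref{eq:nash} gives $F(s)\leq2C_1\ell^d\lesssim(h^2s)^{-d/2}$. Hence $t^{d/2}F(t)\lesssim h^{-d}$ on the whole interval.

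\medskip
\emph{Step 3: $\norm{Lf}_\infty\leq4k^2\theta\norm f_\infty$ for $f\in S$, where $k=\lceil\log_2N\rceil$.}
Fix $x\in V$. On $[0,1]$ the function $s\mapsto e^{-sL/\theta}f(x)$ is bounded by $\norm f_\infty$. All its derivatives are bounded by $N\norm f_\infty$, by \eqref{eq:crude} and because $0\leq L/\theta\leq I$ on $S$. Since $(k+1)!\geq N$, its Taylor polynomial $p$ of degree $k$ at $0$ is bounded by $2\norm f_\infty$ on $[0,1]$. The polynomial inequality above gives $|Lf(x)|/\theta=|p'(0)|\leq4k^2\norm f_\infty$.

\medskip
\emph{Step 4.} Let $t=1/(16k^2\theta)$. Then $t\leq h^{-2}$, and $t\geq1$ if $c$ is small. For $f\in S$ we have $f-Pe^{-tL}f=Lf+\int_0^tPe^{-sL}Lf\,ds$. By Step 3,
\[
\norm{f-Pe^{-tL}f}_\infty\leq2t\norm{Lf}_\infty\leq\tfrac12\norm f_\infty .
\]
Thus $\norm f_\infty\leq2\norm{Pe^{-tL}f}_\infty\leq2\norm v_\infty+2\norm{Pe^{-tL}(f-v)}_\infty$. Step 2 finishes the proof, as $(h^2t)^{-d/2}\asymp J\ln^dN$.
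\end{proof}

\subsection{Proof of Proposition \ref{prop:compare}}

As in the analysis of least squares in \cite{CDL}, we use a matrix Chernoff inequality. The version we need is \cite[Theorem 2.2]{Tropp} with $\delta=1/2$. Consider a finite family of positive semidefinite $k\times k$ matrices with average $I$ and norms at most $\kappa$, and sample $n$ of them uniformly without replacement. Then their average is at least $I/2$, except with probability at most $ke^{-n/(8\kappa)}$.

Condition on $V$ and suppose that $E$ occurs. The labelled points are then a uniform sample without replacement from $V$. Put $\rho^2=C_3\ln(NR)/n$, with $C_3$ to be chosen. By hypothesis $\rho^2\bar J\ln^dN\leq1$ for large $n$. Fix $(J,h)\in\mathcal S$, take $S$ from Lemma \ref{lem:sup}, and define quadratic forms on $S\times\RR$ by
\[
q_x(f,a)=(f(x)-af_0(x))^2+\rho^2a^2,\qquad x\in V.
\]
Their average $\bar q(f,a)=\norm{f-af_0}_N^2+\rho^2a^2$ is positive definite. Lemma \ref{lem:sup} with $v=af_0$ gives
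\[
q_x(f,a)\leq C_2\big(a^2+J(\ln N)^d\norm{f-af_0}_N^2\big)\leq C_2\rho^{-2}\bar q(f,a),
\]
where $C_2$ does not depend on $C_3$. Apply the matrix inequality in a basis orthonormal for $\bar q$, with $k\leq N+1$, $\kappa=C_2\rho^{-2}$ and $C_3=16C_2$. Except with probability at most $(N+1)(NR)^{-2}$, we obtain $n^{-1}\sum_{i\leq n}q_{x_i}\geq\bar q/2$. At $a=1$ this reads
\[
\norm{f-f_0}_N^2\leq2\norm{f-f_0}_n^2+\rho^2\qquad\text{for all }f\in S .
\]
A union bound over the $R$ pairs completes the proof.\qed

\end{document}
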